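\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Substitution tilings without rigidity]{On weak mixing and the Meyer property for substitution tilings without rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider primitive substitution tilings of $\R^d$ whose expansion map $Q$ is diagonalizable, with conjugate eigenvalues of equal multiplicity. For rigid tilings, Lee and Solomyak proved that relatively dense discrete spectrum, absence of weak mixing, the Pisot family condition and the Meyer property are equivalent. We determine what remains true without rigidity, finite local complexity or recognizability. If no power of $Q$ is a dilation, the Pisot family condition is still equivalent to absence of weak mixing. If all powers of $Q$ have simple eigenvalues, finite local complexity is automatic and all four properties are equivalent. Both hypotheses are sharp, up to taking powers of $Q$. In particular, for $d\ge2$ every Pisot number is the expansion factor of a weakly mixing substitution tiling of $\R^d$.
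\end{abstract}

\maketitle

\section{Introduction}

A tiling of $\R^d$ gives rise to a dynamical system, in which $\R^d$ acts by translations on the closure of its orbit. The eigenvalues of this action account for the Bragg peaks of the tiling, and it is a basic problem to decide when there are any. For substitution tilings with finite local complexity (FLC) the answer is arithmetic. Suppose that the expansion map $Q$ is diagonalizable and that its eigenvalues are algebraic conjugates of equal multiplicity. Lee and Solomyak \cite{LS12}, extending the case of a dilation \cite{Sol}, proved that the system is not weakly mixing exactly when these eigenvalues form a Pisot family. In that case the discrete spectrum is relatively dense and the tiling has the Meyer property.

Having finitely many prototiles up to translation does not guarantee FLC, because tiles may slide along fault lines \cite{Ken1,FR,FS}. In the plane, Kenyon \cite{Ken2} related the failure of FLC to long segments in the tile boundaries, and Frank and Robinson \cite{FR} proved FLC for a class of substitutions with Pisot expansion. In \cite[Cor.~6.8]{LS19} Lee and Solomyak extended their equivalence to tilings without FLC, assuming recognizability modulo periods and an arithmetic property called rigidity. Some assumption is needed: Kenyon's tiling \cite{Ken1} has expansion $3I$, and its eigenvalues lie on a line. That tiling is not weakly mixing, however, so it leaves open whether the Pisot family condition always produces an eigenvalue.

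Here we drop FLC, rigidity and recognizability. When the eigenvalues of $Q$ form a Pisot family, there are three cases. If all powers of $Q$ have simple eigenvalues, every tiling has the Meyer property (Theorem~\ref{th-flc}). If some power has a multiple eigenvalue but no power is a dilation, the Meyer property can fail, yet there is always a non-zero eigenvalue (Theorem~\ref{th-eig}). If $d\ge2$ and some power is a dilation, even weak mixing is possible (Theorem~\ref{th-ex}). The examples in the last two cases may require passing to a power of $Q$.

The address maps and the differentiability argument that we use go back to Thurston \cite{Thu} and to Kenyon and Solomyak \cite{KeSo}. In those works FLC provides a Lipschitz or H\"older estimate. Without FLC the address maps have jumps, and most of our work goes into controlling them. For this we describe how a patch can be deformed, in the spirit of \cite{Ken2}, using an argument of Kari and Szabados \cite{KaSz}.

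Section~\ref{s-prelim} contains definitions and statements. Deformations of patches are treated in Section~\ref{s-def} and address maps in Section~\ref{s-addr}. Theorems~\ref{th-flc} and \ref{th-eig} are proved in Sections~\ref{s-flc} and \ref{s-eig}, and the examples are constructed in Section~\ref{s-ex}.

\section{Preliminaries}\label{s-prelim}

\subsection{Tilings and dynamical systems}
Our terminology is that of \cite{LS19}. There are finitely many coloured prototiles $T_i$, each compact and equal to the closure of its interior. A tile $T$ of type $i$ is written $T_i+c(T)$. A tile-substitution $\om$ with expansive map $Q$ is given by finite digit sets $\Dk_{ij}$ such that $QT_j=\bigcup_i(T_i+\Dk_{ij})$, with disjoint interiors. It is \emph{recognizable} if it is injective on the tiling space.

Throughout, a \emph{substitution tiling} $\Tk$ is a repetitive fixed point of a primitive tile-substitution; FLC is not assumed. Every patch of $\Tk$ then occurs in $\om^n(T_i)$ for all $i$ and all large $n$. Tile boundaries have measure zero \cite{Pra}. The set of return vectors
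\[
\Xi=\{z\in\R^d:\ T,\,T+z\in\Tk\text{ for some }T\}
\]
satisfies $Q\Xi\subset\Xi$. The translation action on the orbit closure $X_\Tk$ is uniquely ergodic \cite[Thm.~4.14]{LS19}, and by \cite[Thm.~5.3(i)]{LS19} each of its eigenvalues $\alpha\in\R^d$ satisfies
\begin{equation}\label{eq-nec}
e^{2\pi i\langle Q^nz,\alpha\rangle}\to1\quad(n\to\infty)\qquad\text{for all }z\in\Xi.
\end{equation}

``Invariant'' will mean $Q$-invariant unless translations are mentioned. We call $Q$ \emph{non-degenerate} if no ratio of two distinct eigenvalues is a root of unity; some power of $Q$ has this property. For such $Q$, the Skolem--Mahler--Lech theorem \cite{Lech} says that a sum $\sum c_\gamma\gamma^n$ over the eigenvalues of $Q$ vanishes for infinitely many $n$ only if all $c_\gamma$ are zero.

\subsection{Statement of results}
We work under the following hypothesis.
\begin{itemize}
\item[(H)] $Q$ is diagonalizable over $\C$, and its eigenvalues are conjugate algebraic integers with the same multiplicity $J$.
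\end{itemize}
The four properties in question are:
\begin{itemize}
\item[(i)] the eigenvalues of the dynamical system are relatively dense in $\R^d$;
\item[(ii)] the system is not weakly mixing;
\item[(iii)] the eigenvalues of $Q$ form a Pisot family, that is, all their other conjugates have modulus less than one;
\item[(iv)] the set of tile positions is Meyer, that is, its difference set is uniformly discrete.
\end{itemize}
Under (H), (ii) implies (iii) by \cite[Cor.~5.6]{LS19}. Under (H) and FLC, the tiling is rigid in the sense of \cite[Def.~6.1]{LS19}, and (i)--(iv) are equivalent \cite[Thms.~4.1 and 5.2]{LS12}.

\begin{theorem}\label{th-eig}
Let $\Tk$ be a substitution tiling whose expansion $Q$ satisfies {\rm(H)}. If no power of $Q$ is a dilation, then {\rm(ii)} and {\rm(iii)} are equivalent.
\end{theorem}

\begin{theorem}\label{th-flc}
Let $\Tk$ be a substitution tiling whose expansion $Q$ satisfies {\rm(H)}. If all powers of $Q$ have simple eigenvalues, then $\Tk$ has FLC. Consequently $\Tk$ is rigid, and {\rm(i)--(iv)} are equivalent.
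\end{theorem}

\begin{theorem}\label{th-ex}
{\rm(a)} For every $d\ge2$ and every Pisot number $\theta$ there is a weakly mixing substitution tiling of $\R^d$ with expansion $\theta I$. Its tiles are convex polytopes and its substitution is recognizable.

{\rm(b)} Suppose that $Q$ satisfies {\rm(H)} and {\rm(iii)}, and that some power of $Q$ has a multiple eigenvalue. Then some power of $Q$ is the expansion of a substitution tiling for which {\rm(i)} fails.
\end{theorem}

The tilings in (a) satisfy every hypothesis of \cite[Cor.~6.8]{LS19} except rigidity.

\section{Small deformations of patches}\label{s-def}

Write $X^vF(p)=F(p-v)$, and let $\partial_w$ be the derivative along $w$ in the sense of distributions. A \emph{monomial} is a possibly empty product of such derivatives. The first lemma is a local form of arguments in \cite[\S3]{KaSz}.

\begin{lemma}\label{l-int}
Let $G$ be a bounded measurable integer-valued function on an open subset $O$ of a Euclidean space, let $D$ be a monomial, and let $g=DG$.

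{\rm(i)} If $\partial_w^2g=0$, then $\partial_wg=0$.

{\rm(ii)} Let $V$ be a subspace. Let $a_n$ be non-zero integer combinations of translations by vectors of $V$, with coefficients bounded in $\ell^1$ and supports shrinking to $0$. Suppose that on each compact subset of $O$ we have $a_ng=0$ for large $n$. Then $D'g=0$ for a monomial $D'$ in non-zero vectors of $V$, which depends only on $(a_n)$.
\end{lemma}

\begin{proof}
Replacing each factor $\partial_w$ of $D$ by $X^{hw}-1$ turns $g$ into a bounded integer-valued function. This function is a convolution of $g$ with a measure supported near $0$, and after rescaling it tends to $g$ as $h\to0$. So we may assume $g=G$. Part (i) follows, because an integer-valued affine function is constant.

For (ii), let $|G|\le M$. Write $a_n=\sum_{i=0}^rc_iX^{v_i}$ with distinct $v_i$, $c_i\neq0$ and $\sum|c_i|\le C$, where $C,M$ are integers. Put $a^{[j]}=\sum c_iX^{jv_i}$. If $a^{[j]}G=0$ and $p>CM$ is prime, then $a^{[pj]}G\equiv(a^{[j]})^pG=0\pmod p$, and hence $a^{[pj]}G=0$. With $R=(CM)!$ we get $a^{[1+jR]}G=0$ for $0\le j\le r$, on a domain that has shrunk by $O(\max|v_i|)$. Combining these equations with the coefficients of the polynomial $\prod_{i\ge1}(Z-X^{Rv_i})$ gives
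\[
\prod_{i=1}^r\bigl(X^{R(v_i-v_0)}-1\bigr)G=0.
\]
Here each vector may be replaced by a short integer multiple. Along a subsequence, $r$ is constant and the directions of $v_i-v_0$ converge to unit vectors $e_i\in V$. Translation is continuous in $L^1_{\rm loc}$, so $\prod(X^{te_i}-1)G=0$ for small $t$. Take $D'=\prod\partial_{e_i}$.
\end{proof}

Fix a list of $m$ prototiles $T_{i_1},\dots,T_{i_m}$. Let $\Sk_r$ be the closed set of all $v\in(\R^d)^m$ such that $\sum_k\one_{T_{i_k}+v_k}=1$ a.e.\ on the open ball $B(0,r)$. A \emph{disc} is a relatively open ball in an affine subspace, possibly a point.

\begin{prop}\label{p-lin}
Every bounded subset of $\Sk_2$ is covered by finitely many discs contained in $\Sk_1$.
\end{prop}

\begin{proof}
By compactness it suffices to work near one point of $\Sk_2$, which we take as the origin. The tiling condition then reads $\Phi(\cdot,u)=0$, where $\Phi(p,u)=\sum_kF_k(p-u_k)$ and the $F_k$ are bounded and integer-valued.

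We cover a neighbourhood of $0$ in $\Sk_2\cap L$ by induction on the dimension of the subspace $L$; the case $L=0$ is trivial. If some such neighbourhood lies in finitely many proper subspaces of $L$, we are done. Otherwise choose $u^{(n)}\to0$ in $\Sk_2\cap L$, each outside the proper subspaces spanned by earlier terms. Every proper subspace of $L$ then contains only finitely many terms. It suffices to show that, for each $p_0\in B(0,2)$, the germ of $\Phi$ at $(p_0,0)\in\R^d\times L$ is zero. Suppose that it is not.

Among the monomials $D$ in the variable $p$ with $D\Phi\ne0$, choose one for which $V=\{w\in\R^d:\partial_wD\Phi=0\}$ has maximal dimension. Then
\begin{equation}\label{eq-pure}
D'D\Phi\ne0\quad\text{for every monomial $D'$ in vectors of $\R^d\setminus V$.}
\end{equation}
Put $k$ and $l$ in the same block if $u_k-u_l\in V$ for all $u\in L$. For each block $b$ fix an index in it, also denoted by $b$. For $a\in L$ let $Y_b^a$ be the derivative along $(a_b,a)$. The $k$th term of $\Phi$ is killed by the derivative along $(a_k,a)$, and $D\Phi$ is killed by derivatives along $V$. Thus $\prod_b(Y_b^{a(b)})^{|b|}D\Phi=0$ for arbitrary $a(b)\in L$. By Lemma~\ref{l-int}(i),
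\begin{equation}\label{eq-Y}
\prod_bY_b^{a(b)}D\Phi=0.
\end{equation}

Fix $a\in L$ with $a_b-a_c\notin V$ for $b\ne c$, and write $Y_b=Y_b^a$. Then $Y_c-Y_b=\partial_{a_c-a_b}$ acts only in $p$. Let $\Delta=\prod_{b<c}(Y_c-Y_b)$. Lagrange's identity $\sum_b\prod_{c\ne b}Y_c/(Y_c-Y_b)=1$ gives
\[
\Delta D\Phi=\sum_bg_b,\qquad g_b=\Delta_b\prod_{c\ne b}Y_c\,D\Phi,
\]
where the $\Delta_b$ are monomials in $p$, up to sign. By \eqref{eq-Y}, $g_b$ is killed by $Y_b^{a'}$ for all $a'\in L$. Hence $g_b(p,u)=h_b(p-u_b)$, where the distribution $h_b$ is constant along $V$. Evaluating at $u=u^{(n)}$, we obtain for large $n$
\begin{equation}\label{eq-rows}
\sum_bX^{v_b^{(n)}}h_b=0
\end{equation}
on a fixed neighbourhood of $p_0$, where $v_b^{(n)}$ is the projection of $u_b^{(n)}$ to $V^\perp$.

For $b\ne c$ the vectors $v_b^{(n)}-v_c^{(n)}$ tend to zero and are eventually non-zero. So a non-trivial relation $\sum_bq_bX^{v_b^{(n)}}=0$, with fixed $q_b$ in the group ring $\Z[V^\perp]$, fails for large $n$: its summands have disjoint supports. This ring is a domain, so for every $N$ the rows $(X^{v_b^{(n)}})_b$, $n\ge N$, have a non-zero maximal minor $a_N$. By \eqref{eq-rows} and Cramer's rule, $a_Ng_b=0$ for all $b$, on a fixed neighbourhood of $(p_0,0)$. Lemma~\ref{l-int}(ii) gives a monomial $D'$ in non-zero vectors of $V^\perp$ that kills every $g_b$. This contradicts \eqref{eq-pure}.
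\end{proof}

From here to the end of Section~\ref{s-eig}, $Q$ is diagonalizable and non-degenerate.

\begin{lemma}\label{l-slide}
Let $T^1,\dots,T^m$ be translates of prototiles, $u\in(\R^d)^m$, and $O\subset\R^d$ an open set. Suppose that on each compact subset of $O$ we have $\sum_k\one_{T^k+tu_k}=1$ a.e.\ for all small $|t|$. Let $b$ be a non-empty proper set of indices, and put $\one_b=\sum_{k\in b}\one_{T^k}$. For $k\in b$, $l\notin b$, let $w_{kl}$ be any vector in the invariant subspace generated by $u_k-u_l$. Then
\[
\Bigl(\prod_{k\in b,\ l\notin b}\partial_{w_{kl}}\Bigr)\one_b=0\quad\text{on }O.
\]
\end{lemma}

\begin{proof}
First let $w_{kl}=u_k-u_l$. The function $\sum_{k\in b}\one_{T^k}(p-tu_k)$ is killed by $\prod_{k\in b}(\partial_t+\partial_{u_k})$. By the tiling condition it is also killed by $\prod_{l\notin b}(\partial_t+\partial_{u_l})$. So it is killed by their resultant in $\partial_t$, and we put $t=0$.

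In general, fix $p\in O$ and list the tiles of the patches $\om^n(T^k)$ that meet $B(Q^np,3)$. Their number is bounded for large $n$. Pass to an infinite set of $n$ on which their number, their types and their ancestors $k(1),k(2),\dots$ are fixed. We may assume that there are ancestors both in $b$ and outside $b$, since otherwise $\one_b$ is constant near $p$.

Let $v_n$ be the vector of positions of these tiles relative to $Q^np$, and let $\tilde u=(u_{k(j)})_j$. Then $v_n+tQ^n\tilde u\in\Sk_2$ for small $t$. By Proposition~\ref{p-lin} there is a disc $C\subset\Sk_1$, with direction space $L$, such that $v_n\in\overline C$ and $Q^n\tilde u\in L$ for infinitely many $n$. By the Skolem--Mahler--Lech theorem, $L$ contains the invariant span of $\tilde u$.

The case already proved applies at every point of $C$ and to every vector of $L$, and the resulting identity extends to $\overline C$ by continuity. Apply it at one of the points $v_n$ and pull back by $Q^n$. We find a neighbourhood of $p$ on which, for each $a$ in the invariant span of $u$, some product of operators $\partial_{a_k-a_l}$ with $k\in b$, $l\notin b$ kills $\one_b$.

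Let $\xi\in\C^d$ be a common zero of all polynomials $P$ such that $P(\partial)\one_b=0$ on this neighbourhood. A real vector space is not a finite union of proper subspaces, so for some pair $(k,l)$ we have $\xi\cdot(a_k-a_l)=0$ for all $a$. Thus $\xi\cdot w_{kl}=0$. By the Nullstellensatz a power of $\prod\partial_{w_{kl}}$ kills $\one_b$ near $p$, and Lemma~\ref{l-int}(i) removes the power.
\end{proof}

We apply these results to $\Tk$ as follows. For $p\in\R^d$, list the tiles $T^k$ of $\Tk$ that meet $B(p,2)$, and put $v(p)=(c(T^k)-p)_k$. By Proposition~\ref{p-lin}, $\R^d$ splits into finitely many \emph{classes}, on each of which the list of types is constant and $v(p)$ stays in one disc contained in $\Sk_1$. If $p,p'$ are in the same class and
\begin{equation}\label{eq-u}
u=v(p)-v(p'),
\end{equation}
then $u_k-u_l\in\Xi-\Xi$. Moreover, Lemma~\ref{l-slide} applies with this $u$ on the unit ball around \emph{any} point of the class.

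\section{Address maps}\label{s-addr}

Let $\Gamma$ be the $\Z[Q]$-module generated by the vectors $c(T)$, $T\in\Tk$. Passing repeatedly from a tile to its parent, we see that
\begin{equation}\label{eq-dig}
c(T)=\sum_{j=0}^nQ^jd_j,\quad\text{with the $d_j$ in a fixed finite subset of $\Gamma$.}
\end{equation}
An \emph{address} is an additive map $\phi$ from $\Gamma$ to a finite-dimensional space, such that $\phi Q=A\phi$ for an expansive linear map $A$. If the space is $\C$ and $A=\gamma$, we speak of a $\gamma$-address.

Call $q\in\R^d$ \emph{generic} if no $Q^nq$, $n\ge0$, lies on a tile boundary. Generic points form an invariant set of full measure. For such $q$, let $c(q)$ be the position of the tile containing $q$, and define the \emph{address function}
\[
\psi(q)=\lim_{n\to\infty}A^{-n}\phi(c(Q^nq)).
\]
The convergence is uniform, so $\psi$ is continuous on the set of generic points. Furthermore, $\psi-\phi\circ c$ is bounded, and
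\begin{equation}\label{eq-psi}
\psi(Qq)=A\psi(q),\qquad \psi(q+z)=\psi(q)+\phi(z)\ \text{ if }q\in T\text{ and }T,\,T+z\in\Tk.
\end{equation}
We often move a base point slightly, without comment, to make countably many of its translates generic.

An invariant subspace $W$ is \emph{isolated} if every $z\in\Xi$ sufficiently close to $W$ lies in $W$. The positions of the tiles of each type then form a uniformly discrete set modulo $W$. It follows that $\Xi\cap W$ spans $W$: the tiles near a line in $W$ have finitely many positions modulo $W$, which gives arbitrarily long vectors of $\Xi\cap W$ at bounded distance from the line. The spaces $0$ and $\R^d$ are isolated, and so are intersections of isolated spaces. Let $[W]$ denote the smallest isolated subspace containing $W$.

\begin{lemma}\label{l-hull}
Let $g$ be a distribution or an upper semicontinuous function on $\R^d$. Suppose that $g(\cdot+z)=g$ on the interior of the support of $P$ whenever $P$ and $P+z$ are patches of $\Tk$. If $g$ is constant along an invariant subspace $W$, then it is constant along $[W]$.
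\end{lemma}

\begin{proof}
We may assume that $W$ is a maximal invariant subspace along which $g$ is constant, and we show that it is isolated. Let $z\mapsto\bar z$ be the projection along $W$ to an invariant complement, and put
\[
V=\bigcap_{\eps>0}\operatorname{span}\{\bar z:\ z\in\Xi,\ |\bar z|<\eps\}.
\]
This space is invariant, and it is non-zero unless $W$ is isolated. Given a ball $B$, choose a patch $P$ covering it and $n$ such that every $\om^n(T_i)$ contains a copy of $P$. For $z\in\Xi$ there are two copies of $P$ differing by $Q^nz$. Hence $g(q+Q^n\bar z)=g(q)$ whenever both points are in $B$. The vectors $Q^n\bar z$ include arbitrarily short bases of $V$. Approximating segments parallel to $V$ by paths with such steps, we see that $g$ is constant along $V$ in $B$. So $V=0$ by maximality.
\end{proof}

\begin{lemma}\label{l-const}
If $W$ is isolated and the address $\phi$ vanishes on $\Gamma\cap W$, then $\psi$ is constant on the generic points of each coset of $W$.
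\end{lemma}

\begin{proof}
The tiles meeting a coset have a bounded number of positions modulo $W$. Hence $\psi$ takes a bounded number of values on each coset. Let the maximal number $s$ be attained at generic points $q_1,\dots,q_s$ of one coset, and suppose $s\ge2$. By repetitivity and \eqref{eq-psi}, there are generic $q',q''$ arbitrarily near $q_1$ with $q''-q'=Q^{-n}(q_2-q_1)\in W$ and $\psi(q')\ne\psi(q'')$. By continuity, $q'$, $q''$ and the points $q_a+q'-q_1$, $a\ge2$, give $s+1$ values on one coset, a contradiction.
\end{proof}

\begin{lemma}\label{l-aff}
Let $\phi$ be a $\gamma$-address and $W$ an invariant subspace.

{\rm(i)} Suppose that all eigenvalues of $Q|_W$ have modulus $\rho\le|\gamma|$, and that $\psi(q+w)-\psi(q)$ is bounded, uniformly in $q$, for short $w\in W$. Then $\partial_w\psi$ is constant for each $w\in W$.

{\rm(ii)} If $\partial_w\psi$ is constant for each $w\in W$, then the same holds for $w\in[W]$. The linear form $\ell(w)=\partial_w\psi$ on $[W]$ satisfies $\ell Q=\gamma\ell$, and it agrees with $\phi$ on $\Xi\cap[W]$.
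\end{lemma}

\begin{proof}
(i) By \eqref{eq-psi}, $\psi$ is Lipschitz along $W$. For an eigenvector $e\in W\otimes\C$ with eigenvalue $\lambda$, the function $g=\partial_e\psi$ is bounded and satisfies $g\circ Q=(\gamma/\lambda)g$. If $|\gamma|>\rho$, then $g=0$.

Otherwise, the mean oscillation of $g$ on $Q^{-n}T$, $T\in\Tk$, depends only on the type of $T$. By the martingale convergence theorem it is zero for some type. So $g$ is constant on $Q^nT$, for all $n$ and all $T$ of that type. These sets contain copies of every patch, so $g$ is constant.

(ii) Apply Lemma~\ref{l-hull} to $\nabla\psi$, and use \eqref{eq-psi}.
\end{proof}

\section{Finite local complexity and rigidity}\label{s-flc}

\begin{proof}[Proof of Theorem~\ref{th-flc}]
Let $\theta_1,\dots,\theta_d$ be the eigenvalues of $Q$, with $\theta_1$ of smallest modulus. Let $x_j:\R^d\to\C$ be non-zero linear forms with $x_jQ=\theta_jx_j$, and let $E$ be the invariant line or plane belonging to $\theta_1$.

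Fix a point $p'$ in each class, and define $u$ by \eqref{eq-u}. Let $b$ be a level set of $k\mapsto x_1(u_k)$. For $k\in b$ and $l\notin b$, the invariant subspace generated by $u_k-u_l$ contains $E$. By Lemmas~\ref{l-slide} and \ref{l-int}(i), $\one_b$ is constant along $E$ in $B(p,1)$. So if $p\in T^k$ and $p+w\in T^l$ are generic, with $w\in E$ and $|w|<1$, then $x_1(u_k)=x_1(u_l)$. Therefore $x_1(c(p+w)-c(p))$ belongs to a fixed finite set.

Let $\mathcal F_j$ be the set of $\theta_j$-addresses that vanish on $\Gamma\cap\ker x_1$. By the preceding paragraph and Lemma~\ref{l-aff}, each $\phi\in\mathcal F_j$ agrees on $\Xi\cap[E]$ with a linear form $\ell$ on $[E]$ such that $\ell Q=\theta_j\ell$. Moreover,
\begin{equation}\label{eq-sep}
\text{if $z\in\Gamma$ and $x_1(z)\ne0$, then $\phi(z)\ne0$ for some $\phi\in\mathcal F_j$.}
\end{equation}
Indeed, compose $x_1$ with a suitable $\Q(\theta_1)$-linear map $\C\to\Q(\theta_1)$ and with the field embedding $\theta_1\mapsto\theta_j$.

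Since $\Xi\cap[E]$ spans $[E]$, it contains a vector with $x_1(z)\neq0$. By \eqref{eq-sep}, every $\theta_j$ is an eigenvalue of $Q$ on $[E]$. Hence $[E]=\R^d$. So on the group $G$ generated by $\Xi$, each $\phi\in\mathcal F_j$ is a multiple of $x_j$, and some $\phi\in\mathcal F_j$ is a non-zero multiple. Together with \eqref{eq-sep}, this shows that all the $x_j$ have the same kernel on $G$. That kernel is therefore zero.

Now let $b$ be a level set of $k\mapsto u_k$. For $k\in b$ and $l\notin b$, the vector $u_k-u_l\in G$ has all coordinates $x_j$ non-zero, so it generates $\R^d$ as an invariant subspace. By Lemmas~\ref{l-slide} and \ref{l-int}(i), $\one_b$ is constant on $B(p,1)$. Thus the tiles meeting $B(p,1)$ form a translate of part of the list at $p'$. There are finitely many points $p'$, so $\Tk$ has FLC. The remaining assertions follow from the results of \cite{LS12} quoted in Section~\ref{s-prelim}.
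\end{proof}

\section{Eigenvalues}\label{s-eig}

In this section we prove Theorem~\ref{th-eig}. We assume (H) and (iii), and must produce a non-zero eigenvalue. Passing to a power preserves these assumptions, so we may take $Q$ non-degenerate. It has at least two distinct eigenvalues. Let $\rho$ be their smallest modulus, and write $\R^d=E\oplus E'$, where $E$ corresponds to the eigenvalues of modulus $\rho$ and $E'$ to the others. Choose the Euclidean norm so that $Q$ is a similarity on $E$.

For an invariant subspace $W$, the image $\Gamma_W$ of $\Gamma$ in $\R^d/W$ is a finitely generated free abelian group, by (H) and \eqref{eq-dig}. We regard it as a lattice in
\[
\Gamma_W\otimes\R=H_W^+\oplus H_W^-.
\]
Here $Q$ acts diagonalizably. By (iii), its eigenvalues on $H_W^+$ are among its eigenvalues on $\R^d$, and it contracts $H_W^-$. By \eqref{eq-dig}, the $H^-_W$-components of the vectors $c(T)$ are bounded.

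\subsection{One step of a flag}
Fix an isolated subspace $U$ not containing $E$. Let $U'$ be minimal among the isolated subspaces that contain $U$ and satisfy $U'\cap E\ne U\cap E$.

\begin{prop}\label{p-step}
Let $\gamma$ be an eigenvalue of $Q$; if $E'\ne0$, assume $|\gamma|>\rho$. Then every $\gamma$-address vanishing on $\Gamma\cap(U+E')$ agrees on $\Xi\cap U'$ with a linear form $\ell$ on $U'$ such that $\ell Q=\gamma\ell$ and $\ell|_U=0$.
\end{prop}

Let $H\subset H^+_{U+E'}$ be the real subspace corresponding to these eigenvalues $\gamma$, and let $A$ be the action of $Q$ on $H$. Let $\phi:\Gamma\to H$ be the natural projection and $\Psi$ its address function. By Lemma~\ref{l-const}, $\Psi$ is constant along $U$.

Call a minimal non-zero invariant subspace $W$ \emph{admissible} if $W\subset U'\cap E$ and $W\not\subset U$. Then $[U+W]=U'$, by the minimality of $U'$. For a non-empty list $D=(W_1,\dots,W_r)$ of admissible spaces, and $w=(w_1,\dots,w_r)$ with $w_i\in W_i$, put
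\[
\sigma_{q,w}=\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\,\delta_{\Psi(q+\sum_{i\in I}w_i)}.
\]
This signed measure on $H$ is defined when all the vertices $q+\sum_{i\in I}w_i$ of the parallelepiped are generic. For measures of total mass zero we use the norm $\|\sigma\|=\sup\int f\,d\sigma$, taken over $1$-Lipschitz functions $f$.

The list $D$ is \emph{tame} if $\|\sigma_{q,w}\|$ is bounded for $|w_i|\le1$, uniformly in $q$. By subdividing the parallelepiped, it suffices to check this for $|w_i|$ below any fixed positive bound. We shall find a tame list and then shorten it to a single space.

\begin{lemma}\label{l-long}
Some list is tame.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-const} to the address $\Gamma\to H^+_{U'}$. For generic $q,q'$ with $q-q'\in U'$, the image of $c(q)-c(q')$ in $\Gamma_{U'}$ has bounded components in both $H^+_{U'}$ and $H^-_{U'}$. So it lies in a fixed finite set $S$. Refine the classes of Section~\ref{s-def} so that, on each class and for each pair $k,l$, the image of $c(T^k)-c(T^l)$ is either constant or never in $S$. Fix $p'$ in each class, let $p$ be generic, and define $u$ by \eqref{eq-u}.

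If $T^k$ and $T^l$ contain generic points of a common coset of $U'$, then $u_k-u_l\in U'$. So for each level set $b'$ of $u_k$ modulo $U'$, the function $\one_{b'}$ is constant along $U'$ in $B(p,1)$. Let $O$ be the interior of $B(p,1)\cap\bigcup_{k\in b'}T^k$. A small parallelepiped at $p$ with edges in $U'$ either lies in $O$ or has no generic vertex in this union. Lemma~\ref{l-slide} applies on $O$ to the tiles indexed by $b'$.

Let $b\subset b'$ be a level set, within $b'$, of $u_k$ modulo $U+E'$. For $k\in b$ and $l\in b'\setminus b$, the vector $u_k-u_l$ lies in $U'$ but not in $U+E'$. So the invariant subspace it generates contains an admissible space $W_{kl}$. Any product of derivatives, one along each $W_{kl}$, kills $\one_b$ on $O$. Only finitely many pairs $b\subset b'$ occur in a class. For each of them we may use one fixed vector $u$, because Lemma~\ref{l-slide} applies with it throughout the class.

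Let $D$ list all the spaces $W_{kl}$ so obtained, with repetitions, and one more admissible space to cover the case $b=b'$. Then the alternating sum of each $\one_b$ over a small parallelepiped at $p$ is zero. On $B(p,1)$, the function $\Psi$ differs by a uniformly bounded amount from a function that is constant on each set $\bigcup_{k\in b}T^k$. Hence $D$ is tame.
\end{proof}

For a list $D$, define the size of the jump at $q\in\R^d$ by
\[
j(q)=\limsup_{q'\to q,\ w\to0}\|\sigma_{q',w}\|.
\]
This function is upper semicontinuous, is constant along $U$, and vanishes at generic points. By \eqref{eq-psi}, it satisfies the hypothesis on patches in Lemma~\ref{l-hull}.

\begin{lemma}\label{l-jump}
If the list $(D,W)$ is tame, then $j$ is constant along $W$.
\end{lemma}

\begin{proof}
Rescale by $Q^n$ and cut $v\in W$ into steps of length at most $\rho^{-n}$. This gives
\begin{equation}\label{eq-lip}
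\|\sigma_{q+v,w}-\sigma_{q,w}\|\le C(1+\rho^n|v|)\|A^{-n}\|\qquad\text{if all }|w_i|\le\rho^{-n}.
\end{equation}
If $E'\ne0$, the right-hand side tends to zero and we are done.

Let $E'=0$, so that all eigenvalues of $Q$ have modulus $\rho$. None of them is real, by the following standard argument (cf.\ \cite{Smy}). If $\theta$ were real, another eigenvalue $\gamma$ would satisfy $\theta^2=\gamma\bar\gamma$. In the rational vector space $\overline\Q^\times/\text{torsion}$, the conjugates of $\theta$ form a finite orbit of a linear group, so each is a vertex of their convex hull. Then $\gamma/\theta$ would be a root of unity, contrary to non-degeneracy. Thus $W$ is a plane, which we identify with $\C$ so that $Q$ acts as multiplication by a non-real number $\lambda$.

Let $q_n\to q$ and $w^{(n)}\to0$. By \eqref{eq-lip}, along a subsequence the measures $\sigma_{q_n+v,w^{(n)}}$ converge for a dense set of $v\in W$, including $0$. The limit extends to a Lipschitz family $\sigma(v)$, $v\in W$, which we call a \emph{limit family at $q$}. Each $\sigma(v)$ has at most $2^r$ atoms, with integer masses, and these atoms are limit values of $\Psi$ at $q+v$. We have $\|\sigma(v)\|\le j(q+v)$, and we can arrange that $\|\sigma(0)\|=j(q)$. So it suffices to show that in every limit family $\sigma(v)$ is a translate of $\sigma(0)$.

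The set of $v$ at which the number of atoms is maximal is open. On it, the atoms locally have constant masses and are Lipschitz functions of $v$; this is seen by testing against functions supported near one atom.

\smallskip
\emph{Step 1: on this open set each atom $y(v)$ is locally affine.}
Let $\Kk\subset H$ be the closure of the range of $\Psi$; then $A\Kk=\Kk$. Let $\pi:H\to\R^d/U$ be the natural linear map, so that $\pi\Psi(q)=q\bmod U$. Since $U$ is isolated, each fibre of $\pi|_\Kk$ is covered by a bounded number of balls of bounded radius. Applying $A^{-n}$, we see that the fibres are finite.

For $T$ of type $i$, let $\Kk_i$ be the closure of $\Psi(T)-\phi(c(T))$. It is compact, and $\pi$ is finite-to-one on it. Let $Z$ be the closure of the image of $\Kk$ in the torus $(H\oplus H_U^-)/\Gamma_U$. Then $QZ\subset Z$, and $Z$ lies in the image of $\bigcup_i\Kk_i\times N$ for a closed ball $N\subset H_U^-$.

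Suppose that $y$ has derivative $B:W\to H$ at $v_0$. Then
\[
A^ny(v_0+\rho^{-n}v)=A^ny(v_0)+\rho^{-n}A^nBv+o(1).
\]
Take $n\to\infty$ so that $\rho^{-n}A^n\to I$ and $A^ny(v_0)$ converges in the torus. We find that $Z$ contains a translate of the image of $BW$, and hence of $A^nBW$ for every $n\ge0$.

Let $R$ be the smallest invariant subspace that contains $BW$ and is spanned by elements of $\Gamma_U$. By the Skolem--Mahler--Lech theorem, a character of the torus that is non-trivial on $R$ is non-trivial on $A^nBW$ for all large $n$. So the closures of the images of $A^nBW$ equidistribute in the subtorus defined by $R$, and $Z$ contains a translate of this subtorus. Consequently, a translate of $R\cap H$ is covered by countably many translates of the sets $\Kk_i$. It cannot contain a line parallel to $\ker\pi$, so $\pi$ is injective on $R\cap H$.

Since $\pi B$ is the natural embedding of $W$ in $\R^d/U$, the map $B$ is determined by $R$ and satisfies $AB=BQ$. Thus $B$ belongs to a countable set, and it is complex linear into the real eigenspace of $A$ belonging to $\lambda,\bar\lambda$. A Lipschitz function with such derivatives almost everywhere is holomorphic. Its derivative is then continuous with countable range, hence locally constant.

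\smallskip
\emph{Step 2: the atoms are globally affine.}
On some open set we now have
\begin{equation}\label{eq-sheets}
\sigma(v)=\sum_am_a\delta_{y_a(v)},\qquad y_a(v)=y_a(0)+B_av,
\end{equation}
with distinct $y_a$, non-zero $m_a$, and the maximal number of atoms. Two of the $y_a$ agree at no more than one point. Remove these points from $W$. In what remains, the set of points near which \eqref{eq-sheets} holds is open, and it is closed by Step~1. A plane minus a finite set is connected, so \eqref{eq-sheets} holds on all of $W$.

\smallskip
\emph{Step 3: all $B_a$ are equal.}
Let $P$ be a patch with $q$ in the interior of its support, and suppose $P+z\subset\Tk$. By \eqref{eq-psi}, there is a limit family at $Q^{-n}(q+z)$ whose atoms, for small $v$, are $A^{-n}(y_a(Q^nv)+\phi(z))$. By Step~2 for that family, the formula holds for all $v$. So for fixed $v\ne0$ and large $n$, the function $\Psi$ has two limit values at $Q^{-n}(q+z)+v$ that differ by $(B_a-B_b)v+O(\rho^{-n})$. By repetitivity, such points approach any given generic point as $n\to\infty$. Continuity of $\Psi$ at that point gives $B_a=B_b$.
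\end{proof}

The connectedness used in Step~2 is what fails for a dilation, where $W$ is a line.

\begin{proof}[Proof of Proposition~\ref{p-step}]
Suppose that $(D,W)$ is tame and $D$ is non-empty. We claim that $D$ is tame. By Lemmas~\ref{l-jump} and \ref{l-hull}, $j$ is constant along $[U+W]=U'$. So it vanishes on $q+U'$ for every generic $q$.

Take a parallelepiped for $D$ at $q$, contained in $B(q,1)$. By compactness, we can subdivide it into smaller ones whose measures $\sigma$ all have norm at most $1$. To each parallelepiped attach the integer vector that records the signed number of its vertices in each tile $T^k$ of the list at $q$. These vectors lie in a fixed finite set. The vector $\nu$ of the large parallelepiped is the sum of the vectors $\nu'$ of the small ones. By finiteness, it is also a linear combination of boundedly many of them, with bounded coefficients.

For a $1$-Lipschitz function $f$, put $a_k=f(\phi(c(T^k)))$. Since $\Psi-\phi\circ c$ is bounded, the numbers $\langle a,\nu'\rangle$ are uniformly bounded. Hence so are $\langle a,\nu\rangle$ and $\|\sigma_{q,w}\|$. This proves the claim.

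Starting from Lemma~\ref{l-long}, we arrive at a tame list consisting of one space $W$. Thus $\Psi(q+w)-\Psi(q)$ is bounded for short $w\in W$. Each address in the proposition is a linear function of $\phi$. By Lemma~\ref{l-aff}(i) its address function has constant derivatives along $W$, and it is constant along $U$. Now apply Lemma~\ref{l-aff}(ii) to $U+W$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-eig}}
Build a chain $0=U_0\subset\dots\subset U_s$ of isolated subspaces by the step $U\mapsto U'$, stopping when $E\subset U_s$. Write $m_\gamma(\cdot)$ for the multiplicity of $\gamma$ on an invariant subspace or quotient.

Consider one step $U\subset U'$. The group $\Gamma_{U+E'}\otimes\Q$ is a vector space over the number field $\Q[Q]$. Let $n$ be the dimension of its subspace spanned by $\Xi\cap U'$. For each eigenvalue $\gamma$, the restrictions to $\Xi\cap U'$ of the $\gamma$-addresses vanishing on $\Gamma\cap(U+E')$ form a complex vector space of dimension $n$. If $|\gamma|=\rho$, these addresses include the linear forms $\ell$ with $\ell Q=\gamma\ell$ and $\ell|_U=0$. Since $\Xi\cap U'$ spans $U'$, this gives the first of the inequalities
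\[
m_\gamma(U'/U)\le n\le m_{\gamma'}(U'/U)\qquad(|\gamma|=\rho<|\gamma'|).
\]
The second follows from Proposition~\ref{p-step}.

If $E'\ne0$, sum over the steps. The left-hand terms add up to $J$, and the right-hand terms to at most $J$. So equality holds at every step, and $U_s=\R^d$. Now put $U=U_{s-1}$. For \emph{every} eigenvalue $\gamma$, each $\gamma$-address vanishing on $\Gamma\cap(U+E')$ agrees on $\Xi$ with a linear form. For $|\gamma|>\rho$ this is Proposition~\ref{p-step}, and for $|\gamma|=\rho$ it follows from the equality of dimensions. If $E'=0$, the same conclusion is given directly by Proposition~\ref{p-step}.

Choose a homomorphism $\chi:\Gamma_{U+E'}\to\Z$ that does not vanish on the image of $\Xi$. Write $\chi=\chi^++\chi^-$ according to the splitting $H^+\oplus H^-$. By the above, $\chi^+(z)=\langle z,\alpha\rangle$ on $\Xi$ for some $\alpha\in\R^d$. Also $\chi^-(Q^nz)\to0$ uniformly on $\Xi$. We have $\alpha\ne0$: otherwise the integers $\chi(Q^nz)$ would vanish for large $n$, and hence for $n=0$, because $Q$ is invertible on $\Gamma_{U+E'}\otimes\Q$. For large $n$, the vector $\beta=(Q^*)^n\alpha\ne0$ therefore satisfies
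\[
\cos2\pi\langle z,\beta\rangle\ge\tfrac12\qquad\text{for all $z$ in the closure of $\Xi$.}
\]

Let $h\ge0$ be a non-zero continuous function supported very near $0$. For $\Sk\in X_\Tk$ put $f(\Sk)=\sum h(c(T))$, the sum being over the tiles of $\Sk$ of type $1$. These tiles are relatively dense, and their phases $e^{-2\pi i\langle c(T),\beta\rangle}$ lie within angle $\pi/3$ of one another. So the averages of $f(\Sk-x)e^{-2\pi i\langle x,\beta\rangle}$ over large balls stay away from zero, uniformly in $\Sk$. By the mean ergodic theorem, $\beta$ is an eigenvalue. \qed

\section{Examples}\label{s-ex}

We use the following form of Pisot's classical argument.

\begin{lemma}\label{l-field}
Assume {\rm(H)}, and let $\alpha$ be an eigenvalue of the dynamical system. Then for each $z\in\Xi$ the number $\langle z,\alpha\rangle$ lies in the field generated by the eigenvalues of $Q$.
\end{lemma}

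\begin{proof}
Write $\langle Q^nz,\alpha\rangle=\sum c_\gamma\gamma^n$. By \eqref{eq-nec}, the nearest integers eventually satisfy the recurrence given by the minimal polynomial of the eigenvalues. So they have the form $\sum c'_\gamma\gamma^n$, summed over all conjugates, with $c'_\gamma\in\Q(\gamma)$. The difference tends to zero, hence $c_\gamma=c'_\gamma$ for $|\gamma|>1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-ex}(a)}
Choose a prime $p$ with $\delta=1/\sqrt p\notin\Q(\theta)$. We construct a tiling such that, for each coordinate vector $e_j$, both $e_j$ and $\delta e_j$ have a non-zero $\Q(\theta)$-multiple in $\Xi$. By Lemma~\ref{l-field}, every eigenvalue then satisfies $\alpha_j,\delta\alpha_j\in\Q(\theta)$, so it is zero.

\smallskip
\emph{A dissection.}
Let $e,f$ be a basis of $\R^2$ and $0<\eps<1$. The parallelogram spanned by $f-e$ and $(1+\eps)e+(1-\eps)f$ can be cut, as in a familiar proof of Pythagoras' theorem, into
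\begin{itemize}
\item two triangles with sides $e$, $f$, $f-e$;
\item two triangles with sides $(1+\eps)e$, $(1-\eps)f$ and their sum;
\item a parallelogram spanned by $\eps e$ and $\eps f$.
\end{itemize}
In the coordinates $(e,f)$ the last piece is $[0,\eps]\times[1-\eps,1]$, and the cuts extend its sides to the four outer vertices. Call this dissection $P(e,f,\eps)$.

Put $m=(9-\delta^2)/(1-\delta^2)\in\Q$ and
\[
a=(1+\delta,\,1-\delta),\quad a'=(1+\delta,\,m(1-\delta)),\quad b=(-1,1),\quad b'=(-1,m).
\]
Let $L_1,L_2,L_3,L_4$ be the rational spans of $\{b,b'\}$, $\{a,a'\}$, $\{a,b\}$, $\{a',b'\}$, respectively; thus $L_1=\Q^2$. Say that a polygon \emph{belongs to $L$} if its side vectors lie in $L$. The dissections $P(e_1,e_2,\delta)$ and $P(e_1,me_2,\delta)$ cut parallelograms belonging to $L_3$ and $L_4$ into pieces belonging to $L_1$, $L_2$ and $\delta L_1$.

We can also go back. Put
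\[
s=\frac{1-\delta^2}2,\quad r=\frac{3+\delta^2}{1-\delta^2},\quad\eps=\frac{4\delta}{3+\delta^2},\quad e=a+2b,\quad f=a+sb.
\]
Then $0<\eps<1$, and a direct computation gives
\[
a'-2b'=-r(1+\eps)e,\qquad a'-sb'=r(1-\eps)f.
\]
So the outer parallelogram of $P(e,f,\eps)$ is spanned by $(s-2)b$ and $(2-s)b'/r$, and that of $P(se,2f,\eps)$ by $(2-s)a$ and $(2-s)a'/r$. These belong to $L_1$ and $L_2$, and the pieces belong to $L_3$, $L_4$ and $\delta L_3$. Add the four dissections scaled by $\delta$. Since $\delta^2\in\Q$, we can now pass from each of the eight spaces $L_i$, $\delta L_i$ to every other.

\smallskip
\emph{Cells and models.}
A \emph{cell} is a triangle or parallelogram that belongs to one of the eight spaces and whose side directions occur in these dissections. Let $P,P'$ be cells belonging to the same $L$. Place a small rational multiple of $P'$ inside $P$, with vertices in the same coset of $L$. Lines through all vertices, parallel to one side of $P$, cut the remainder into trapezoids and triangles. Each trapezoid splits into a parallelogram and a triangle, and all these pieces are cells.

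A \emph{prism} is the product of a cell in a coordinate plane $(x_1,x_j)$, $2\le j\le d$, with a box having rational sides in the other coordinates. To \emph{rescale} a prism is to multiply its triangle, its parallelogram sides and its box sides by independent positive factors. Up to translation and rational rescaling there are finitely many prisms. A rational box is a prism for every $j$. Hence every prism can be cut into prisms among which each class occurs as often as we like.

Choose a \emph{model} in each class, including the unit cube. For each triangular model, add the model obtained by completing its triangle to a parallelogram. Clearing denominators, we find an integer $N$ such that, for each parallelepiped model $\Pi$, the set $N\Pi$ is tiled by translates of models, all of which occur.

\smallskip
\emph{The substitution.}
By Lind's theorem \cite{Lind}, $\theta$ is the Perron--Frobenius eigenvalue of a primitive non-negative integer matrix. Let $(\ell_i)$ be its positive eigenvector with $\ell_1=1$; then $\ell_i\in\Q(\theta)$. For large $k$, the numbers $\theta^k\ell_i$ and $\theta^k(\theta-1)$ are sums of the $\ell_j$, in which each $\ell_j$ occurs as often as we like.

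A \emph{basic tile} is a model rescaled by factors from $\{\ell_i\}$. A model rescaled by sums of the $\ell_i$ has a grid tiling by basic tiles. For a triangle, divide one side accordingly and draw parallels to the other two sides. So for large $k_0$, each $\theta^{k_0}N\Pi$ has a tiling that contains all basic tiles and a large block of unit cubes. It can also be made to contain the required return vectors, because the models include boxes over $L_1$ and over $\delta L_1$ in each plane $(x_1,x_j)$.

Let $P_0=[-1,1]^d$, and let $C',C''$ be unit cubes with two new colours. For $k$ much larger than $k_0$, consider the regions $\theta^kP$, where $P$ is a basic tile, $C'$ or $C''$, and the shell $\theta^{k+1}P_0\setminus\theta^kP_0$. Each has a tiling by grids that contains a block $\theta^{k_0}N\Pi$. Retile that block as above. Within the resulting block of unit cubes, merge some cubes into a copy of $P_0$. Also recolour two cubes of a row as $C'$ and $C''$, with only ordinary unit cubes between them, at a distance that encodes the region being tiled.

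The prototiles are pairs $(P,j)$ with support $\theta^jP$. Here $0\le j<k$ if $P$ is a basic tile, $C'$ or $C''$, and $0\le j\le k$ if $P=P_0$. Put $\om(P,j)=(P,j+1)$ whenever the latter is defined. For $P\ne P_0$, let $\om(P,k-1)$ be the chosen tiling of $\theta^kP$, by tiles with $j=0$. Let $\om(P_0,k)$ consist of $(P_0,k)$ and the tiling of the shell.

The substitution matrix is irreducible and has a positive diagonal entry, so it is primitive. The increasing union of the patches $\om^n(P_0,k)$ is a repetitive fixed point, with the required return vectors. Finally, in $\om(\Sk)$ the tiles $(C',0)$ and $(C'',0)$ determine the types and positions of all parents with more than one child. Every remaining tile $(P,j)$ has parent $(P,j-1)$. So $\om$ is recognizable. \qed

\subsection{Proof of Theorem~\ref{th-ex}(b)}
After passing to a power, $Q$ is a direct sum of $J\ge2$ copies of a map $Q_0$ on $\R^{d_0}$ whose eigenvalues are simple and form a Pisot family. We first find a primitive tile-substitution whose expansion is a power of $Q_0$, by a version of the usual Voronoi construction (cf.\ \cite{Sol2}).

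Choose a norm with $\|Q_0^{-1}\|<1$ and a cyclic vector $v$ for $Q_0$. The group $\Z[Q_0]v$ is relatively dense. So there are a ball $B$ around $0$ and a finite set $\Dk\ni0$ in this group with $Q_0B\subset B+\Dk$. Let $M$ be the set of finite sums $\sum Q_0^jd_j$ with $d_j\in\Dk$. Then $M=Q_0M+\Dk$ and $M+B=\R^{d_0}$. The set $M-M$ is locally finite, because the contracting conjugates of its elements are bounded.

Let $A=Q_0^k$ with $k$ large. Define the parent of $y\in M$ to be the point of $M$ nearest to $A^{-1}y$, breaking ties lexicographically. Colour $x\in M$ by the set $(M-x)\cap B(0,R)$; there are finitely many colours. For large $R$, the colour of $x$ determines the positions of its children relative to $Ax$, and their colours.

Let $T_x$ be the set of limits of $A^{-n}x_n$ along chains of descendants of $x$. These compact sets cover $\R^{d_0}$, and $AT_x$ is the union of the $T_y$ over the children $y$ of $x$. For large $k$, a ball around $x$ meets no other $T_{x'}$. Applying this to descendants, we see that such balls are dense in $T_x$. So the $T_x$ are closures of their interiors, and these interiors are disjoint. This is a tile-substitution, and a power of it is primitive on a subset of the prototiles.

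Take the product of $J$ copies of this substitution, with coordinates $(x,y)$, where $y$ belongs to the last copy. After a further power, we may assume that one digit set of each factor has differences spanning $\R^{d_0}$, and that this remains true when a marked digit $d_*$ is deleted. Following Kenyon's shear construction \cite{Ken1}, add a vector $(a,0)$ to every product digit whose last component is the marked one.

Consider the compact sets that solve the new tile equations. Almost every $y$ in a prototile of the last factor has a unique digit expansion. The section over such a $y$ is a translate of the old section, and the translation is continuous at $y$. So the new sets have non-empty interiors and unchanged volumes. It follows that they are closures of their interiors and that the pieces in each equation have disjoint interiors. We obtain a primitive tile-substitution, and a power of it has a repetitive fixed point.

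Its return vectors include a basis of $\R^d$ that does not depend on $a$, and a vector $(a,d_*-d')$, where $d'$ is an unmarked digit. By Lemma~\ref{l-field}, every eigenvalue $\alpha=(\alpha_1,\alpha_2)$ lies in a countable set independent of $a$, and so does $\langle a,\alpha_1\rangle$. If $a$ avoids countably many hyperplanes, then $\alpha_1=0$ for every eigenvalue. Thus (i) fails. \qed

\begin{thebibliography}{99}

\bibitem{FR} N. P. Frank and E. A. Robinson, Jr., Generalized $\beta$-expansions, substitution tilings, and local finiteness, \emph{Trans. Amer. Math. Soc.} 360 (2008), 1163--1177.

\bibitem{FS} N. P. Frank and L. Sadun, Fusion tilings with infinite local complexity, \emph{Topology Proc.} 43 (2014), 235--276.

\bibitem{KaSz} J. Kari and M. Szabados, An algebraic geometric approach to Nivat's conjecture, \emph{Inform. and Comput.} 271 (2020); arXiv:1605.05929.

\bibitem{Ken1} R. Kenyon, Self-replicating tilings, \emph{Contemp. Math.} 135 (1992), 239--263.

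\bibitem{Ken2} R. Kenyon, Rigidity of planar tilings, \emph{Invent. Math.} 107 (1992), 637--651.

\bibitem{KeSo} R. Kenyon and B. Solomyak, On the characterization of expansion maps for self-affine tilings, \emph{Discrete Comput. Geom.} 43 (2010), 577--593.

\bibitem{Lech} C. Lech, A note on recurring series, \emph{Ark. Mat.} 2 (1953), 417--421.

\bibitem{LS12} J.-Y. Lee and B. Solomyak, Pisot family self-affine tilings, discrete spectrum, and the Meyer property, \emph{Discrete Contin. Dyn. Syst.} 32 (2012), 935--959.

\bibitem{LS19} J.-Y. Lee and B. Solomyak, On substitution tilings and Delone sets without finite local complexity, \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 3149--3177; arXiv:1804.10235.

\bibitem{Lind} D. Lind, The entropies of topological Markov shifts and a related class of algebraic integers, \emph{Ergodic Theory Dynam. Systems} 4 (1984), 283--300.

\bibitem{Pra} B. Praggastis, Numeration systems and Markov partitions from self-similar tilings, \emph{Trans. Amer. Math. Soc.} 351 (1999), 3315--3349.

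\bibitem{Smy} C. J. Smyth, Conjugate algebraic numbers on conics, \emph{Acta Arith.} 40 (1982), 333--346.

\bibitem{Sol} B. Solomyak, Eigenfunctions for substitution tiling systems, \emph{Adv. Stud. Pure Math.} 49 (2007), 433--454.

\bibitem{Sol2} B. Solomyak, Pseudo-self-affine tilings in $\R^d$, arXiv:math/0510014.

\bibitem{Thu} W. Thurston, \emph{Groups, tilings, and finite state automata}, AMS Colloquium Lecture Notes, 1989.

\end{thebibliography}

\end{document}
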